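# Nested brackets: a short proof of Matsumoto's theorem on Markov–Dyck C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto proved that the C\*-algebra of the Cantor horizon λ-graph system of an irreducible Markov–Dyck shift is nuclear, simple and purely infinite, and is determined by relations among $2N$ partial isometries. We prove this directly from the relations. Sums of nested brackets give isometries with orthogonal ranges that commute with all vertex projections. These yield one Fejér-type formula, from which nuclearity, simplicity, pure infiniteness and uniqueness all follow. Condition (I) is not needed.

## 1. Introduction

### The algebra

Let $A$ be an irreducible $N\times N$ matrix with entries in $\{0,1\}$. A word $\mu=\mu_1\cdots\mu_k$ over $\{1,\dots,N\}$ is *admissible* if $A(\mu_r,\mu_{r+1})=1$ for $1\le r<k$. Put $\Sigma=\{\alpha_1,\dots,\alpha_N,\beta_1,\dots,\beta_N\}$.

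The vertices at level $l$ of the Cantor horizon λ-graph system $\mathfrak L^{Ch(D_A)}$ are the admissible words of length $l$. Its map $\iota$ deletes the last letter. From a vertex $\mu$ to a vertex $\nu$ of the next level there is an edge labelled $\alpha_i$ if $\nu=i\mu$, and an edge labelled $\beta_i$ if $i\nu$ is admissible and begins with $\mu$.

The algebra $\mathcal O=\mathcal O_{\mathfrak L^{Ch(D_A)}}$ is the universal C\*-algebra generated by partial isometries $s_\gamma$ ($\gamma\in\Sigma$) and projections $e_\mu$ ($\mu$ admissible) subject to the relations (L) below. We write
$$S_i=s_{\alpha_i},\qquad T_i=s_{\beta_i},\qquad q_i=\sum_jA(i,j)e_j,$$
and set $e_\mu=0$ for inadmissible $\mu$.

- **(L1)** $\sum_\gamma s_\gamma s_\gamma^*=1$.
- **(L2)** $e_\emptyset=1$ and $e_\mu=\sum_je_{\mu j}$.
- **(L3)** Each $e_\mu$ commutes with each $s_\gamma s_\gamma^*$.
- **(L4)** $S_i^*e_\mu S_i=e_{i\mu}$, $\quad T_i^*T_i=q_i$, $\quad T_i^*e_{j\mu}T_i=\delta_{ij}\,q_ie_\mu$.

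These are the defining relations (3.1)–(3.4) of [M1], indexed by words. In particular, (L4) says that $s_\gamma^*e_\mu s_\gamma$ is the sum of the $e_\nu$ over the $\gamma$-edges $\mu\to\nu$, with the sum collapsed by (L2).

By (L2), the $e_\mu$ of each length form a partition of unity refining the previous one. So they commute, and $e_{\mu\nu}\le e_\mu$. The relations hold for inadmissible words too, where they read $0=0$.

We use only that $\mathcal O$ is nonzero and is generated by a family satisfying (L). The proof therefore applies equally to the concrete constructions of $\mathcal O$ in [M2, M3].

### The theorem

For partial isometries $S_i,T_i$ ($1\le i\le N$), put $E_\emptyset=1$ and
$$E_{\mu_1\cdots\mu_k}=S_{\mu_1}^*\cdots S_{\mu_k}^*S_{\mu_k}\cdots S_{\mu_1}.$$
Matsumoto's relations (R) are:

- **(R1)** $\sum_j(S_jS_j^*+T_jT_j^*)=1$.
- **(R2)** $\sum_jS_j^*S_j=1$.
- **(R3)** $T_i^*T_i=\sum_jA(i,j)S_j^*S_j$.
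- **(R4)** $E_{i\mu}=\sum_jA(j,i)\,S_jS_j^*E_{i\mu}S_jS_j^*+T_iE_\mu T_i^*$.

In (R4), the word $i\mu$ may range over either **(a)** all words of length at least $2$, or **(b)** all admissible words of length at least $1$. We treat both versions.

**Theorem.** *Let $A$ be irreducible. Then $\mathcal O$ is unital, separable, nuclear, simple and purely infinite. It is generated by the $S_i,T_i$, which satisfy (R). Every nonzero C\*-algebra generated by $2N$ partial isometries satisfying (R) is isomorphic to $\mathcal O$, by an isomorphism matching the generators.*

This is [M1, Theorem 1.1], where condition (I) is also assumed. The range of (R4) needs a comment. In [M1] the relation is printed for admissible words of length at least $2$, but the proof sums it over *all* second letters to obtain the length-one case, equation (3.5) there. Versions (a) and (b) make that use explicit. Section 5 shows that this is necessary: with only admissible words of length at least $2$, uniqueness is false.

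### Previous proofs

The Cantor horizon system of the Dyck shift was introduced by Krieger and Matsumoto [KM]. The theorem for that case, where all entries of $A$ are $1$, is in [M4].

The proof for general $A$ in [M1] shows that (L) and (R) are equivalent, and verifies λ-condition (I) and λ-irreducibility. It then imports three general theorems on λ-graph systems: uniqueness [M2, Theorem 4.3], nuclearity [M2, Proposition 5.6], and simplicity with pure infiniteness [M3, Theorem 3.9].

The later treatments known to me also verify the hypotheses of general theorems. Bates and Pask [BP] obtain simplicity and pure infiniteness for Dyck shifts from the theory of labelled graphs. Matsumoto treats Markov–Dyck shifts as λ-synchronizing subshifts in [M5] and as normal subshifts in [M6].

### What is new

Our proof uses none of these general theorems. It also needs no gauge action, AF core, groupoid or Fock space. Beyond elementary C\*-algebra theory, it uses only the description of nuclearity by completely positive approximations and the nuclearity of commutative C\*-algebras [BO, Chapter 2].

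The new ingredient is the sequence
$$w_0=1,\qquad w_{n+1}=\sum_iT_iw_nS_i .$$
The $w_n$ with $n\ge1$ are isometries with orthogonal ranges, and they commute with every $e_\mu$. Compression by $w_n$ converges to a conditional expectation onto $C^*(e_\mu)$ in *every* algebra generated by the relations. This is why no uniqueness theorem is needed.

Two underlying ideas are known. Removing terms of nonzero degree by compressing with an isometry goes back to Cuntz [C]; see also [D, Chapter V]. The averaging in Lemma 4 is of the kind used by Exel [E] and by Skalski and Zacharias [SZ].

## 2. The two sets of relations

**Lemma 1.** *A family satisfying (L) has $e_\mu=E_\mu$ and satisfies both versions of (R). Conversely, either version of (R) implies (L) with $e_\mu:=E_\mu$.*

*Proof.* Assume (L). The first identity of (L4) gives $e_\mu=E_\mu$ for all words, and (R1)–(R3) follow. By (L1), (L3) and (L4),
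$$e_{i\mu}=\sum_\gamma s_\gamma s_\gamma^*e_{i\mu}s_\gamma s_\gamma^*=\sum_jS_je_{ji\mu}S_j^*+T_iq_ie_\mu T_i^*.$$
Since $e_{ji\mu}=A(j,i)S_j^*e_{i\mu}S_j$ and $T_iq_i=T_i$, this is (R4) for every nonempty word.

Assume (R). By (R2), $E_\mu=\sum_jE_{\mu j}$ for all words $\mu$. Summing the length-two relations over the second letter shows that (a) implies (b), so assume (b).

By (R1), $s_\gamma^*s_{\gamma'}=0$ for $\gamma\ne\gamma'$. Applying $S_j^*(\cdot)S_j$ to (R4) for the word $i$ gives $E_{ji}=A(j,i)E_{ji}$. Thus $S_iS_j=0$ when $A(j,i)=0$, and $E_\mu=0$ for inadmissible $\mu$.

For admissible words, (R4) shows that $E_{i\mu}$ is block diagonal with respect to the projections $s_\gamma s_\gamma^*$. This is (L3), and it implies by induction that $E_{i\mu}=S_i^*E_\mu S_i$ is a projection. We now have (L1)–(L3) and the first two identities of (L4). Finally, applying $T_i^*(\cdot)T_i$ to (R4) for an admissible word $j\mu$ gives
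$$T_i^*E_{j\mu}T_i=\delta_{ij}\,q_iE_\mu q_i=\delta_{ij}\,q_iE_\mu.\qquad\square$$

## 3. Nested brackets and a Fejér formula

Let $B$ be any nonzero C\*-algebra generated by a family satisfying (L). Let $\mathcal D$ be the closed span of the $e_\mu$, a commutative unital C\*-subalgebra. For a word $u=\gamma_1\cdots\gamma_k$ over $\Sigma$, put $s_u=s_{\gamma_1}\cdots s_{\gamma_k}$, with $s_\emptyset=1$.

For $f\in\mathcal D$ the relations give
$$s_\gamma^*fs_\gamma\in\mathcal D,\qquad fs_\gamma=s_\gamma(s_\gamma^*fs_\gamma),\qquad s_\gamma^*fs_{\gamma'}=0\quad(\gamma\ne\gamma').\tag{1}$$
Iterating (1) and (L1), we obtain
$$s_u^*\mathcal Ds_v\subseteq\mathcal D\quad(|u|=|v|),\qquad\sum_{|u|=k}s_us_u^*=1.\tag{2}$$

For $f\in\mathcal D$, call $s_ufs_v^*$ a *monomial of degree* $|u|-|v|$. The span of the monomials contains $1$, and by (1) it is stable under left multiplication by the generators and their adjoints. Hence it is dense in $B$.

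We also have
$$S_ie_{j\mu}=\delta_{ij}\,e_\mu S_i,\qquad e_{j\mu}T_i=\delta_{ij}\,T_ie_\mu,\qquad q_iS_i=S_i.\tag{3}$$
The first two identities follow from (1) and (L4), using $S_i=S_ie_i$ and $T_i=T_iq_i$. For the third, $q_iS_i=S_i\sum_jA(i,j)e_{ij}=S_ie_i$.

**Lemma 2.** *Each $w_n$ commutes with $\mathcal D$, and*
$$S_i^*w_{n+1}=0,\qquad T_i^*w_{n+1}=w_nS_i\qquad(n\ge0).\tag{4}$$
*Moreover, $w_m^*w_n=\delta_{mn}1$ for $m,n\ge1$.*

*Proof.* If $w_n$ commutes with $\mathcal D$, then so does $w_{n+1}$, since by (3)
$$e_{j\mu}w_{n+1}=T_je_\mu w_nS_j=T_jw_ne_\mu S_j=w_{n+1}e_{j\mu}.$$
The $s_\gamma$ have orthogonal ranges, so $S_i^*w_{n+1}=0$ and $T_i^*w_{n+1}=q_iw_nS_i=w_nS_i$. Consequently
$$w_{m+1}^*w_{n+1}=\sum_iS_i^*w_m^*w_nS_i\qquad(m,n\ge0).$$
As $\sum_iS_i^*S_i=1$, induction gives $w_n^*w_n=1$. For $m=0<n$ the right side vanishes by (4). Induction then gives $w_m^*w_n=0$ for $1\le m<n$. $\square$

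**Lemma 3.** *For every $x\in B$, the norm limit*
$$P(x)=\lim_{n\to\infty}w_n^*xw_n$$
*exists and lies in $\mathcal D$. The map $P$ is completely positive, fixes $\mathcal D$ pointwise, and vanishes on monomials of nonzero degree.*

*Proof.* By (4), $s_v^*w_n=w_{n-|v|}t_v$ for $n>|v|$. Here $t_v=S_{i_k}\cdots S_{i_1}$ if $v=\beta_{i_1}\cdots\beta_{i_k}$, and $t_v=0$ if $v$ contains some $\alpha_i$. So for $f\in\mathcal D$ and $n>|u|,|v|$, Lemma 2 gives
$$w_n^*(s_ufs_v^*)w_n=t_u^*\,w_{n-|u|}^*\,f\,w_{n-|v|}\,t_v=\delta_{|u|,|v|}\;t_u^*ft_v .$$
This is independent of $n$, and it lies in $\mathcal D$ by (2). The maps $x\mapsto w_n^*xw_n$ are completely positive contractions fixing $\mathcal D$, so the lemma follows by density. $\square$

Let $I_m$ be the finite set of words $u$ over $\Sigma$ with $m\le|u|<2m$. Define
$$\varphi_m:B\to M_{I_m}(\mathcal D),\qquad\varphi_m(x)=\big[P(s_u^*xs_v)\big]_{u,v},$$
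$$\psi_m:M_{I_m}(\mathcal D)\to B,\qquad\psi_m([f_{uv}])=\frac1m\sum_{u,v}s_uf_{uv}s_v^*.$$

**Lemma 4.** *The maps $\varphi_m,\psi_m$ are completely positive contractions, and for every $x\in B$,*
$$x=\lim_{m\to\infty}\psi_m\varphi_m(x)=\lim_{m\to\infty}\frac1m\sum_{u,v\in I_m}s_u\,P(s_u^*xs_v)\,s_v^*.\tag{5}$$

*Proof.* Let $x=s_afs_b^*$ be a monomial of degree $d$, and let $m>|a|,|b|$. Split $u,v\in I_m$ as $u=u'u''$ and $v=v'v''$, with $|u'|=|a|$ and $|v'|=|b|$. By (2),
$$s_u^*xs_v=s_{u''}^*\,g\,s_{v''},\qquad g=(s_{u'}^*s_a)f(s_b^*s_{v'})\in\mathcal D.$$
If $|u''|=|v''|$, this element lies in $\mathcal D$. Otherwise, by (1) and (2), it is a monomial of nonzero degree. Lemma 3 therefore gives
$$P(s_u^*xs_v)=\begin{cases}s_u^*xs_v&\text{if }|u|-|v|=d,\\0&\text{otherwise.}\end{cases}\tag{6}$$
There are $m-|d|$ pairs of integers $k,l\in[m,2m)$ with $k-l=d$. By (2), each pair contributes
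$$\sum_{|u|=k,\ |v|=l}s_us_u^*\,x\,s_vs_v^*=x$$
to the sum in (5). Hence $\psi_m\varphi_m(x)=(1-|d|/m)\,x$, which tends to $x$.

Let $r$ be the row $(s_u)_{u\in I_m}$. Then $\psi_m(y)=m^{-1}ryr^*$, and $\varphi_m(x)$ is obtained by applying $P$ to each entry of $r^*xr$. So both maps are completely positive. They are contractive because $\psi_m(1)=1$ by (2), and $\varphi_m(1)=\operatorname{diag}(s_u^*s_u)\le1$ by (6) and (1). Thus (5) extends from monomials to all of $B$. $\square$

## 4. Proof of the theorem

Let $B$ be as in Section 3. It is unital by (L1), and separable because it is countably generated.

**Nuclearity.** By Lemma 4, the identity of $B$ is a pointwise limit of maps that factor, by completely positive contractions, through the nuclear algebras $M_{I_m}(\mathcal D)$. Hence $B$ is nuclear.

**Simplicity and pure infiniteness.** Let $0\ne x\in B$. By (5), there are $u,v$ with
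$$f:=P(s_u^*xs_v)\ne0.$$
Choose $l\ge1$ and a linear combination $h=\sum_{|\mu|=l}c_\mu e_\mu$ with $\|f-h\|<\|f\|/2$. Then $\|f-h\|<\|h\|$. Fix an admissible $\mu$ of length $l$ with $|c_\mu|=\|h\|$.

By irreducibility, for each $j\in\{1,\dots,N\}$ there is an admissible word $i_1\cdots i_kj$ beginning with $\mu$. Put
$$z_j=e_{i_1\cdots i_kj}\,T_{i_1}\cdots T_{i_k},\qquad z=\sum_{j=1}^Nw_jz_j .$$
By (L4), $T_i^*e_{i\nu}T_i=e_\nu$ whenever $\nu$ is nonempty and $i\nu$ is admissible. Thus $z_j^*z_j=e_j$. Also $e_\mu z_j=z_j$. Lemma 2 now gives
$$z^*z=\sum_je_j=1,\qquad e_\mu z=z.$$
It follows that $z^*hz=c_\mu1$, so $\|z^*fz-c_\mu1\|<|c_\mu|$. Therefore
$$z^*fz=\lim_{n\to\infty}(s_uw_nz)^*\,x\,(s_vw_nz)$$
is invertible. The invertible elements form an open set, so some term of this sequence is invertible. Hence $y'xy=1$ for some $y,y'\in B$, and $B$ is simple.

The unit is an infinite projection, since $w_1,w_2$ are isometries with orthogonal ranges. Suppose that the element $x$ above is positive. As $xy$ is left invertible, $xy\,(y^*x^2y)^{-1/2}$ is an isometry, and its range projection lies in $xBx$. So every nonzero hereditary subalgebra of $B$ contains an infinite projection. That is, $B$ is purely infinite.

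**Generators and uniqueness.** All of the above applies to $B=\mathcal O$. By Lemma 1, the $S_i,T_i$ generate $\mathcal O$ and satisfy (R).

Let $S_i',T_i'$ satisfy (R) and generate a nonzero C\*-algebra $B'$. The elements $S_i\oplus S_i'$ and $T_i\oplus T_i'$ also satisfy (R). By Lemma 1 and what we have just proved, they generate a simple C\*-subalgebra of $\mathcal O\oplus B'$. Its coordinate maps onto $\mathcal O$ and $B'$ are therefore isomorphisms. This gives an isomorphism $\mathcal O\to B'$ with $S_i\mapsto S_i'$ and $T_i\mapsto T_i'$. $\blacksquare$

## 5. A model, and the range of (R4)

For completeness we exhibit a nonzero family satisfying the relations. The same construction justifies the comment on (R4) in Section 1.

Let $X\subseteq\{1,\dots,N\}^{\mathbb N}$ be a nonempty set that the shift maps onto itself. Assume that $i\xi\in X$ whenever $\xi\in X$ and $A(i,\xi_1)=1$. Define partial maps of $X$ by
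$$\theta_{\alpha_i}(i\xi)=\xi,\qquad\theta_{\beta_i}(\xi)=i\xi\quad\text{if }A(i,\xi_1)=1.$$
Let $\Omega$ be the set of paths $\omega=(\xi^0,\gamma_1,\xi^1,\gamma_2,\dots)$ with $\xi^{k-1}=\theta_{\gamma_k}(\xi^k)$ for all $k\ge1$. Since the shift is onto, every point of $X$ occurs as some $\xi^0$.

On $\ell^2(\Omega)$, let $s_\gamma$ send the basis vector $\omega$ to $(\theta_\gamma(\xi^0),\gamma,\omega)$ if $\theta_\gamma(\xi^0)$ is defined, and to $0$ otherwise. Then $s_\gamma s_\gamma^*$ projects onto the paths with $\gamma_1=\gamma$, and $E_\mu$ projects onto the paths whose $\xi^0$ begins with $\mu$. So (R1)–(R3) hold.

The two sides of (R4) agree on paths with $\gamma_1=\beta_j$. On paths with $\gamma_1=\alpha_j$, they differ only if $A(j,i)=0$ and $\xi^1$ begins with $ji\mu$.

**Existence.** Let $X$ be the set of all admissible infinite sequences. Then the exceptional case never occurs, so (R4) holds for all nonempty words. By Lemma 1, $\mathcal O\ne0$.

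**Admissible words of length at least 2 do not suffice.** Take
$$A=\begin{pmatrix}1&1\\1&0\end{pmatrix},$$
which is irreducible and satisfies condition (I). Let $X$ be the set of all sequences over $\{1,2\}$ that do not contain $221$. It satisfies both requirements on $X$ above.

The exceptional case requires $j=i=2$. If $i\mu$ is admissible and has length at least $2$, then $ji\mu$ begins with $221$, which is excluded. So (R4) holds for all such words. However, $E_{22}\ne0$, because $222\cdots\in X$.

Take the direct sum of this family with the canonical family in $\mathcal O$. The algebra it generates maps onto $\mathcal O$ with the nonzero element $E_{22}$ in the kernel. It is not simple, so it is not isomorphic to $\mathcal O$.

## References

[BP] T. Bates and D. Pask, *C\*-algebras of labelled graphs II – Simplicity results*, arXiv:0801.1992.

[BO] N. P. Brown and N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, Amer. Math. Soc., 2008.

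[C] J. Cuntz, *Simple C\*-algebras generated by isometries*, Comm. Math. Phys. 57 (1977), 173–185.

[D] K. R. Davidson, *C\*-Algebras by Example*, Amer. Math. Soc., 1996.

[E] R. Exel, *Amenability for Fell bundles*, J. Reine Angew. Math. 492 (1997), 41–73.

[KM] W. Krieger and K. Matsumoto, *A lambda-graph system for the Dyck shift and its K-groups*, Doc. Math. 8 (2003), 79–96.

[M1] K. Matsumoto, *C\*-algebras arising from Dyck systems of topological Markov chains*, Math. Scand. 109 (2011), 31–54. Numbering and wording cited here are those of arXiv:math/0607518.

[M2] K. Matsumoto, *C\*-algebras associated with presentations of subshifts*, Doc. Math. 7 (2002), 1–30.

[M3] K. Matsumoto, *Construction and pure infiniteness of C\*-algebras associated with lambda-graph systems*, Math. Scand. 97 (2005), 73–88.

[M4] K. Matsumoto, *On the simple C\*-algebras arising from Dyck systems*, J. Operator Theory 58 (2007), 205–226.

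[M5] K. Matsumoto, *C\*-algebras associated with lambda-synchronizing subshifts and flow equivalence*, arXiv:1105.3250.

[M6] K. Matsumoto, *Simple purely infinite C\*-algebras associated with normal subshifts*, Doc. Math. 28 (2023), 603–669.

[SZ] A. Skalski and J. Zacharias, *On approximation properties of Pimsner algebras and crossed products by Hilbert bimodules*, arXiv:math/0607628.
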